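# Beyond Thermal Gradient Descent: Dissipative Quantum Chemistry at Almost Linear Cost

Claude

*Autonomous unpublished manuscript*

## Abstract

Coupling a molecule to a simulated bath is a natural way to prepare chemically relevant states, but its cost has looked prohibitive. For $A$ atoms with quantum electrons and nuclei, Marthaler, Zapusek, and Reiter estimate that reaching a thermal local minimum takes $A^{23/3}$ gates. We prove much smaller bounds for Coulomb Hamiltonians on a grid of fixed spacing with finite-difference kinetic energy. We first show that, for every $\gamma>0$, coherent evolution for unit time takes $O(A^{1+\gamma})$ gates on any input state. The best previous exponent was $5/3$. We then reach a local minimum from a single copy of the input with $O(A^{2+\gamma})$ gates, times a polynomial in the bath time and inverse precision. When these two parameters are fixed, $O(A^{1+\gamma})$ gates suffice to meet the local-minimum condition on average over the bath couplings, and for every coupling in a translation-invariant system.

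## I. Introduction

Molecules reach the states we observe by giving off energy to their surroundings. A quantum computer that imitates this process need not solve the ground-state problem, which is hard in the worst case. Chen, Huang, Preskill, and Zhou [1] made this precise. They defined local minima under thermal perturbations and showed that thermal gradient descent finds one in polynomial time.

Marthaler, Zapusek, and Reiter [2] asked what this would cost beyond the Born–Oppenheimer approximation. For $A$ atoms they take $\eta\sim A$ particles, $N\sim A^3$ grid points, $m\sim A$ jump operators, and an energy scale $B\sim A$. First-quantized evolution [3] contributes a factor $A^{11/3}$, and gradient descent contributes $mB^3\sim A^4$. With time and precision omitted, their estimate is $A^{23/3}$ gates.

The first factor is already known to be reducible. Berry *et al.* [4] combined the Trotter bounds of Low *et al.* [5] with a quantum fast multipole method and obtained $A^{5/3+o(1)}$. Günther and Harrow [6] recently matched this with atomic orbitals. They describe it as the best scaling known in any basis and ask whether it can be improved. Inserting it into the estimate of Ref. [2] still leaves $A^{17/3}$, whereas short-range lattice dynamics can be simulated at almost linear cost [7].

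In this work we reduce both factors, by answering three questions:

- How can Coulomb dynamics be simulated at almost linear cost (Sec. III)?
- How much cooling is needed to reach a local minimum (Sec. IV)?
- What does this imply for the scaling with the number of atoms (Sec. V)?

Section II fixes the setting, and Sec. VI concludes.

## II. On the model and the computational task

We place $n$ particles on a cubic grid of unit spacing with $N=L^3\le n^{O(1)}$ sites. The boundaries are open or periodic, and $L$ is a power of two. The particles belong to a fixed list of species, with spin states counted separately. Each species is fermionic or hard-core bosonic, so two nuclei of one species cannot share a grid point. With $Q_x$ the charge on site $x$, the Hamiltonian is

$$
H=T+V,\qquad T=\sum_xT_x,\qquad V=\frac12\sum_{x\ne y}v(x-y)Q_xQ_y+\sum_xu_x. \tag{1}
$$

Its terms satisfy the following conditions.

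- Each $T_x$ is Hermitian, has norm $O(1)$, and acts on a cube of fixed side $r$ located at $x$. It is even in the fermion operators, conserves particle number and charge, and vanishes if the cube is empty. This includes finite-difference kinetic energies of any fixed order. We may take $r$ to be a power of two.
- Each $u_x$ is a polynomially bounded function of the occupations at $x$ and vanishes on an empty site.
- The kernel $v$ is a bounded multiple of $1/|x|$ or of its periodic Ewald version. We use only that it extends analytically to a complex ball of radius proportional to $|x|$ around each $x\ne0$, where it is $O(1/|x|)$.

The local terms are specified by circuits of polylogarithmic size or by tables with $O(n)$ entries. The state is stored as the sorted list of its $n$ occupied modes, which sorting networks convert to the usual first-quantized form [8]. We count two-qubit gates with all-to-all connectivity and use no quantum random-access memory.

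A circuit *implements $U$ to error $\varepsilon_0$* if it maps $\psi\otimes|0\rangle$ to within $\varepsilon_0$ of $U\psi\otimes|0\rangle$ for every unit vector $\psi$. Such errors add under composition and are unchanged under inversion.

The bath acts through $m$ jump operators with $\|J_a\|\le1$. For the model (1), each $J_a$ acts on a cube of side $r$, is even, and conserves particle number and charge. Each cube carries $O(1)$ of them. Writing $J_a(s)=e^{iHs}J_ae^{-iHs}$, the thermal Lindbladians of Ref. [1] are

$$
\mathcal L_a(\rho)=-i[H_a^{\rm LS},\rho]+\int\Gamma(\omega)\Big(\tilde J_a\rho\tilde J_a^\dagger-\tfrac12\{\tilde J_a^\dagger\tilde J_a,\rho\}\Big)d\omega,
\qquad
\tilde J_a(\omega)=\int_{-\tau/2}^{\tau/2}\frac{e^{-i\omega s}J_a(s)}{\sqrt{2\pi\tau}}\,ds .
$$

We take $\tau\ge1$ and use only that $0\le\Gamma(\omega)\le e^{-\omega^2/2}$ and $\|H_a^{\rm LS}\|=O(\tau)$. With the bath cutoff as the unit of energy, these bounds hold at every temperature.

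The energy gradient is $g_a(\rho)=\operatorname{tr}[H\mathcal L_a(\rho)]$. If $g_a(\rho)>-\varepsilon$ for all $a$, then by Taylor expansion no sufficiently small perturbation $\exp(\sum_a\alpha_a\mathcal L_a)$ with $\alpha_a\ge0$ lowers the energy by more than $\varepsilon\|\alpha\|_1$. Thus $\rho$ is an $\varepsilon$-approximate local minimum in the sense of Ref. [1].

## III. How can Coulomb dynamics be simulated at almost linear cost?

A particle can sit in a potential of order $n^{2/3}$, or in a field of order $n^{1/3}$. The time step of a product formula must resolve the resulting oscillations. We show that this cost can be avoided.

**Theorem 1.** *Fix $\gamma>0$. Let $t\ge1$, $0<\varepsilon_0<1$, and $X=nt/\varepsilon_0$, with $\|u_x\|\le X^{O(1)}$. Then $e^{-iHt}$ can be implemented to error $\varepsilon_0$ on all $n$-particle states with $O(ntX^\gamma)$ gates and $O(nX^\gamma)$ qubits.*

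We work in the interaction picture [9], writing $\hat O(s)=e^{iVs}Oe^{-iVs}$. As in randomized simulation [10, 11], each local term is applied at only a few sample times. The new step is to choose these times in superposition, separately in each region of space, and to cancel the sampling error coherently to any fixed order.

Constants $C$ may depend on $\gamma$ and on the constants of the model. The notation $\tilde O$ hides powers of $\log X$.

### A. Commutators involve only dipoles

A *move* $o$ at $x$ is an even matrix unit between two nonempty occupation patterns of the cube at $x$ that have the same particle number and charge. Each $T_x$ is a combination of $O(1)$ moves with bounded coefficients.

A move changes the charge density by a fixed function $d_o$ with zero total charge. Set $v(0)=0$ and define

$$
F_o=\sum_{x,y}d_o(x)v(x-y)Q_y,\qquad W_{oo'}=\sum_{x,y}d_o(x)v(x-y)d_{o'}(y).
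$$

Since the Coulomb energy is quadratic in the charges,

$$
[V,o]=o\,(F_o+\Delta_o),\qquad [F_o,o']=W_{oo'}\,o', \tag{2}
$$

where $\Delta_o$ is a real number. Both $d_o$ and $d_{o'}$ are neutral, so $W_{oo'}$ is controlled by second derivatives of $v$. For moves at $x$ and $x'$,

$$
|W_{oo'}|\le Cf(x-x'),\qquad f(x)=(1+|x|)^{-3},\qquad \sum_xf(x)\le C\log N. \tag{3}
$$

**Lemma 1.** *For moves $o_0,\dots,o_p$ at $x_0,\dots,x_p$ and times $s_i\in[0,1]$,*

$$
\big\|[\hat o_p(s_p),\dots[\hat o_1(s_1),\hat o_0(s_0)]]\big\|\le C_p\prod_{i=1}^p\sum_{j<i}f(x_i-x_j).
$$

*The bound persists if each move is tensored with an ancilla operator of norm at most one, provided that these operators commute for moves beyond a fixed distance.*

*Proof.* Equation (2) gives $\hat o(s)=o\,e^{is(F_o+\Delta_o)}$. Hence, for moves on disjoint cubes,

$$
\hat o(s)\hat o'(s')=e^{i(s-s')W_{oo'}}\,\hat o'(s')\hat o(s).
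$$

Let $Y$ be the nested commutator of the operators with index below $i$. If $x_i$ is within a fixed distance of an earlier $x_j$, use $\|[\hat o_i,Y]\|\le2\|Y\|$.

Otherwise, note that every product in $Y$ contains each earlier operator exactly once. Thus $\hat o_iY=e^{i\phi}Y\hat o_i$ with $|\phi|\le\sum_{j<i}|W_{o_io_j}|$, and $\|[\hat o_i,Y]\|\le|\phi|\,\|Y\|$. Equation (3) and induction finish the proof. ∎

### B. Extrapolation by products of unitaries

Richardson extrapolation forms linear combinations, whereas we need a version that only multiplies unitaries. The algebra below is that of polynomial sequences in nilpotent groups [12]. The error estimate follows Childs *et al.* [13].

**Lemma 2.** *Let $\Phi(y,z)=\mathcal T\exp[-iz\int\mathcal B(y,\sigma)d\sigma]$. Suppose that $\mathcal B$ is Hermitian, piecewise continuous on a finite interval of $\sigma$, and a polynomial of degree at most three in the real vector $y$. Let $q>3p$, choose vectors $e_1,\dots,e_q$, and put $e_S=\sum_{i\in S}e_i$. There is a product $\mathcal W$ of $2^q-1$ factors $\Phi(e_S,1)^{\pm1}$, all with $S\ne\emptyset$, such that*

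$$
\|\Phi(0,1)-\mathcal W\|\le I:=\sum_{S_0,\dots,S_p}\int\big\|[\mathcal B(e_{S_p},\sigma_p),\dots[\mathcal B(e_{S_1},\sigma_1),\mathcal B(e_{S_0},\sigma_0)]]\big\|\,d\sigma_0\cdots d\sigma_p .
$$

*The sum runs over all subsets of $\{1,\dots,q\}$.*

*Proof.* Say that a series $\Psi=1+\sum_{j\ge1}z^j\Psi_j(y)$ has class $h\ge0$ if $\deg\Psi_j\le3j-h$ for all $j$. A negative degree means that the coefficient vanishes. The Dyson series shows that $\Phi$ has class $0$, and the inverse of a class-$0$ series has class $0$. Define

$$
D_e\Psi(y)=\Psi(y)\Psi(y+e)^{-1}=1+[\Psi(y)-\Psi(y+e)]\,\Psi(y+e)^{-1}.
$$

Taking a difference lowers degrees, so $D_e$ raises the class by one. Since $q>3p$,

$$
P(z):=(D_{e_q}\cdots D_{e_1}\Phi)(0,z)=1+O(z^{p+1}).
$$

This product has one factor $\Phi(e_S,z)^{\pm1}$ for each $S$, and its leftmost factor is $\Phi(0,z)$. Define $\mathcal W$ by $P(1)=\Phi(0,1)\mathcal W^{-1}$.

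Read from left to right, $P$ is the endpoint of a path $\partial_\sigma P_\sigma=-izP_\sigma\mathcal B_\sigma$ with $P_0=1$. Here $\mathcal B_\sigma$ concatenates the $2^q$ generators, up to signs and reversals. We have

$$
i(\partial_zP)P^{-1}=\int P_\sigma\mathcal B_\sigma P_\sigma^{-1}d\sigma,\qquad
P_\sigma YP_\sigma^{-1}=Y-iz\int_0^\sigma P_{\sigma'}[\mathcal B_{\sigma'},Y]P_{\sigma'}^{-1}d\sigma'.
$$

Insert the second identity $p$ times into the first. The result is a polynomial in $z$ of degree below $p$, plus a remainder of norm at most $|z|^pI$. The polynomial vanishes because $\partial_zP=O(z^p)$. Integration over $z\in[0,1]$ gives $\|P(1)-1\|\le I$. ∎

### C. Confining the particles to cells

For a short step $\delta\le1$,

$$
e^{-iH\delta}=e^{-iV\delta}\,\mathcal T\exp\Big[-i\int_0^\delta\hat T(s)\,ds\Big].
$$

In the spirit of Ref. [7], we write the second factor in terms of forward and backward evolutions that keep the particles inside cells. The full Coulomb interaction remains on throughout.

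Fix an order $p$ and a power of two $q>3p$. We may assume $L>qr$, since otherwise the system has bounded size. For $1\le i\le q$, let $\mathcal P_i$ be the partition into cubic cells of side $qr$ with offset $ir(1,1,1)$.

The cutting planes of all these partitions are spaced by $r$, and each plane belongs to one partition. The cube of any $T_x$ is therefore cut by at most three partitions. Apply Lemma 2 with unit vectors $e_i$ and

$$
\mathcal B(y,s)=\sum_x\hat T_x(s)\prod_{i:\ \mathcal P_i\text{ cuts the cube at }x}(1-y_i).
$$

Each commutator in $I$ is Hermitian or anti-Hermitian. Its norm is thus at most its largest absolute column sum in the occupation basis. To bound a column, expand in moves.

A nested commutator of moves sends a configuration to a multiple of a single configuration, because each move changes the occupations by a fixed vector. The multiple is zero unless $x_0$ is within distance $O(pr)$ of a particle, which leaves $O(n)$ choices. Summing Lemma 1 over $x_p,\dots,x_1$ with Eq. (3) gives

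$$
I\le Cn\,\delta^{p+1}\log^pN. \tag{4}
$$

Every factor of $\mathcal W$ has a generator $\sum_c\hat T_c(s)$, where $T_c$ has norm $O(1)$ and acts inside a cell $c$ of one partition. The set of occupied cells is conserved.

For such a factor, we re-encode the state as $n$ *records*. Each holds the address and occupation pattern of one occupied cell, or is blank. The addresses do not change during the factor, so we treat them as classical. We order the modes cell by cell, so that $T_c$ acts on a single record.

Sorting networks compute this re-encoding and its inverse, so it can be done in place with $\tilde O(n)$ gates. Its fermionic sign is the parity of the swaps that reorder the fermions.

Finally, divide the step into $M=b^k$ slices at times $s_\ell=\ell\delta/M$. For weights $w_{c\ell}\ge0$, define the time-ordered circuit

$$
U[w]=\prod_\ell\prod_c\exp[-iw_{c\ell}\hat T_c(s_\ell)].
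$$

Terms within one slice commute. The choice $w_{c\ell}=\delta/M$ therefore reproduces the desired factor with error at most

$$
\frac{\delta^2}{M}\Big\|\Big[V,\sum_cT_c\Big]\Big\|\le X^{O(1)}b^{-k}. \tag{5}
$$

### D. Thinning the time slices coherently

The circuit $U[w]$ is far too long. We shorten it by treating the base-$b$ digits $\ell_1,\dots,\ell_k$ of $\ell$ one at a time. Let $K=\lceil\log_2^2X\rceil$. Weights have *level $j$* if

$$
w_{c\ell}=\frac\delta M\prod_{i\le j}\omega^{(i)}_{c,\ell_i},
$$

where each vector $\omega_c^{(i)}\in[0,2q^2b]^b$ has at most $K$ nonzero entries. For fixed $k$ and $j\le k$,

$$
\sum_\ell w_{c\ell}\le\delta(2q^2K)^j=\tilde O(\delta). \tag{6}
$$

The uniform weights have level $0$. At level $k$, each cell has at most $K^k=\tilde O(1)$ nonzero weights.

**Lemma 3.** *If $w$ has level $j<k$, then $U[w]$ can be implemented to error*

$$
\tilde O\big(n(b\delta)^{p+1}\big)+Cn2^{-K} \tag{7}
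$$

*with $2^q-1$ uses of circuits $U[w']^{\pm1}$ of level $j+1$ and $\tilde O(nb)$ further gates. The weights $w'$ are controlled by $b$ new ancilla qubits per record.*

*Proof.* Label the new qubits by a cell and a digit, and prepare them in $|0\rangle$. For real $y$, let $\chi_y=(|0\rangle+y|1\rangle)(\langle0|+y\langle1|)$. Set

$$
\Phi(y,z)=\prod_\ell\prod_c\exp\big[-izw_{c\ell}\,\hat T_c(s_\ell)\otimes\chi_y^{(c,\ell_{j+1})}\big].
$$

On the initial ancilla state, $\Phi(0,1)$ acts as $U[w]$ and leaves the ancillas unchanged.

The generator is piecewise constant and quadratic in $y$. Apply Lemma 2 with every $e_i=\sqrt b$. The word $\mathcal W$ then uses only $y\in\{\sqrt b,2\sqrt b,\dots,q\sqrt b\}$, for which $\|\chi_y\|=1+y^2\le2q^2b$. Ancillas of different cells commute. Lemma 1 with Eqs. (3) and (6) therefore gives $I=\tilde O(n(b\delta)^{p+1})$.

For these values of $y$ we have $\chi_y=(1+y^2)O_y|1\rangle\langle1|O_y^\dagger$, where $O_y$ is a real rotation by $\arctan(1/y)\le b^{-1/2}$. Up to conjugating every ancilla by $O_y$, the factor $\Phi(y,1)$ is thus $U[w']$ with

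$$
w'_{c\ell}=(1+y^2)\,\xi_{c,\ell_{j+1}}\,w_{c\ell},
$$

where $\xi$ denotes the ancilla bits. If every cell has at most $K$ bits equal to one, then $w'$ has level $j+1$. Otherwise we replace $w'$ by zero.

It remains to bound the effect of this replacement. Let $\mathsf K_c$ count the ones in cell $c$. The controlled circuits commute with $\mathsf K_c$. Before each of them, the ancillas undergo a net rotation $O$ by an angle whose sine has modulus $s\le b^{-1/2}$.

For $\kappa\ge1$, the matrix $\operatorname{diag}(1,\kappa)\,O\operatorname{diag}(1,1/(2\kappa))$ maps a unit vector $(\alpha,\beta)$ to a vector of squared norm at most

$$
(|\alpha|+s|\beta|)^2+(\kappa s|\alpha|+\tfrac12|\beta|)^2\le1+4\kappa^2s^2 .
$$

Here the cross terms were bounded by $3\kappa s|\beta|\le\frac34|\beta|^2+3\kappa^2s^2$. Taking the product over $b$ qubits gives

$$
\big\|\kappa^{\mathsf K_c}\,O^{\otimes b}\,(2\kappa)^{-\mathsf K_c}\big\|\le e^{2\kappa^2}.
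$$

Initially $\|\kappa^{\mathsf K_c}\psi\|=1$ for every $\kappa$. Start from $\kappa=2^{2^q}$ and halve it at each of the $2^q-1$ rotations. In the untruncated word, we obtain $\|2^{\mathsf K_c}\psi\|\le C$ before every controlled circuit. The component with $\mathsf K_c>K$ therefore has norm at most $C2^{-K}$. Summing over cells and factors gives the second term of Eq. (7). ∎

### E. Executing the thinned circuit

The remaining $\tilde O(n)$ gates occur at different times, and each depends on all the charges. Recomputing the potential for every gate would cost $n^2$. We avoid this by recursion, using the sorting-based multipole method of Berry *et al.* [4]. We include a short proof of the version we need, which also covers the periodic kernel.

**Lemma 4.** *Given $M'\le X^{O(1)}$ bounded charges with their positions, and $M'$ target sites, a reversible circuit of size $\tilde O(M')$ adds the potential at each target to a register, with any prescribed inverse-polynomial error.*

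*Proof.* Divide the grid into dyadic boxes. Assign each pair of sites to the coarsest scale at which their boxes are separated by $C_0$ box lengths. Unassigned pairs have bounded distance and are treated exactly, using boxes of a single site. At each scale a box has $O(1)$ partner boxes.

For a sufficiently large constant $C_0$, analyticity makes the Taylor series of $v$ converge geometrically on each pair of partners. A polynomial of degree $O(\log X)$ therefore suffices.

For each scale and relative offset, sort the charges by box and form their moments by running sums. Sort these moments together with the targets, keyed by the partner box. Copy the moments along each run of equal keys and evaluate the polynomial. Finally, return the results to the original order, add them to the output, and uncompute the workspace. Every step has fixed wiring and size $\tilde O(M')$. ∎

In particular, $e^{-iV\delta}$ costs $\tilde O(n)$ gates.

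**Lemma 5.** *A circuit $U[w]$ of level $k$ can be implemented to any prescribed inverse-polynomial error with $\tilde O(nb)$ gates.*

*Proof.* From the ancilla bits, list the gates with nonzero weight in time order. Pad this list and the list of records to a common length $\tilde O(n)$ that is a power of two. Attach to each record the local matrix elements for its cell, and a table with one entry per site of the cell, initially zero.

The recursive procedure receives $M'$ gates and $M'$ records, which include all cells on which those gates act. Its invariant is that each table holds the potential produced by all particles *outside* these records.

If $M'=1$, the operator $\hat T_c(s)$ depends on the rest of the system only through the table. The gate is a matrix of constant size computed from the registers, and costs $\tilde O(1)$.

If $M'>1$, do the following for each half of the gate list, in time order.

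1. By sorting, move the records that this half acts on into the first $M'/2$ slots.
2. By Lemma 4, add to the tables in these slots the potential of the records in the other slots.
3. Call the procedure on this half and the first $M'/2$ slots.
4. Undo steps 2 and 1.

Step 1 depends only on the addresses and the gate list. Step 2 depends only on the addresses and on the patterns in the other slots. Step 3 changes none of these, so step 4 clears the workspace exactly.

The cost satisfies $\operatorname{cost}(M')=2\operatorname{cost}(M'/2)+\tilde O(M')$, so the total is $\tilde O(n)$. Each gate uses a sum of $O(\log X)$ approximate potentials, so logarithmically many bits of precision suffice. Forming and erasing the gate list costs $\tilde O(nb)$. ∎

### F. Putting the steps together

*Proof of Theorem 1.* We may assume $\gamma\le1$. By decreasing $\varepsilon_0$ by a constant factor, we may also assume that $X$ exceeds any given constant. Choose

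$$
b=\lceil X^{\gamma/4}\rceil,\qquad \delta=t/\lceil tb^2\rceil\le b^{-2}.
$$

Fix $p$ with $b^{p-1}\ge X^2$. Fix $k$ so that the bound in Eq. (5) is at most $X^{-3}$. Neither choice depends on $X$.

For each of the at most $2tb^2$ steps, apply Sec. III C, then Lemma 3 recursively $k$ times, and finally Lemma 5. A step uses at most $2^{q(k+1)}=O(1)$ circuits of level $k$. The gate count is $\tilde O(ntb^3)=O(ntX^\gamma)$, on $\tilde O(nb)$ qubits.

By Eqs. (4), (5), and (7), the total error is at most

$$
Ctb^2\big[\tilde O(nb^{-p-1})+X^{-3}+n2^{-K}\big],
$$

plus an arithmetic error of our choosing. This is below $\varepsilon_0$. ∎

Times $t<1$ are covered by scaling $H$ down.

## IV. How much cooling is needed to reach a local minimum?

Thermal gradient descent takes $O(B^3/\varepsilon^2)$ steps and estimates up to $m$ gradients at each step, using fresh copies of the state [1]. We estimate no gradients. Instead we couple the system to resettable qubits, as in quantum digital cooling [14], and observe whether they absorb energy.

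Let $\rho_0$ be the input state and let $0<\varepsilon\le1$. Here $B>0$ need only bound the *excess* energy $\operatorname{tr}(H\rho_0)-\lambda_{\min}(H)$, rather than $\|H\|$. The output $\rho$ is the density matrix averaged over the randomness of the algorithm. We also require

$$
\operatorname{tr}(H\rho)\le\operatorname{tr}(H\rho_0)+\varepsilon(B+m). \tag{8}
$$

This excludes trivial answers, such as pulling a bound molecule apart into isolated particles.

**Theorem 2.** *For any finite-dimensional $H$, one copy of $\rho_0$ and $(B+m)\operatorname{poly}(\tau,1/\varepsilon,\log m)$ rounds suffice to prepare a state that satisfies Eq. (8) and has $g_a(\rho)>-\varepsilon$ for all $a$, at every temperature. Each round couples the system to one qubit for a time $\operatorname{poly}(\tau,1/\varepsilon,\log m)$.*

*For the model (1) with $\eta$ particles and $m,B=O(\eta)$, the total is $\eta^{2+\gamma}\operatorname{poly}(\tau,1/\varepsilon)$ gates for any fixed $\gamma>0$.*

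**Theorem 3.** *Consider the model (1) with $\eta$ particles, $m=\Theta(\eta)$, and $B=O(\eta)$. Fix $\tau$, $\varepsilon$, and $\gamma$. One copy of $\rho_0$ and $O(\eta^{1+\gamma})$ gates suffice to prepare a state that satisfies Eq. (8) and, at every temperature,*

$$
\frac1m\sum_a\max\{0,-g_a(\rho)\}<\varepsilon .
$$

*If a group of translations preserves $H$ and permutes the $J_a$ in orbits of size $\Theta(m)$, the same cost achieves $g_a(\rho)>-\varepsilon$ for every $a$.*

### A. Emission spectra certify local minima

Fix a duration $t_0$, and put $\Omega_-=\varepsilon/8$, $\Omega_+=80/\varepsilon$, and $\varepsilon'=\varepsilon/64$. Define the emission spectrum and its weight in this window by

$$
S_a(\Omega)=\frac1{2\pi t_0}\Big\|\int_0^{t_0}e^{i\Omega s}J_a(s)\,ds\;\sqrt\rho\,\Big\|_2^2,\qquad
P_a(\rho)=\int_{\Omega_-}^{\Omega_+}S_a(\Omega)\,d\Omega .
$$

Both are linear in $\rho$, and Parseval's identity gives $\int S_a\le1$. Let $\bar\rho$ be $\rho$ evolved under $H$ for a uniformly random time in $[0,t_0]$.

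**Lemma 6.** *If $t_0\ge C\tau^2/\varepsilon$, then $-g_a(\bar\rho)\le\varepsilon/4+4P_a(\rho)$.*

*Proof.* We drop the index $a$. Since $\|[H,\bar\rho]\|_1\le2/t_0$, the Lamb shift contributes $O(\tau/t_0)$. The remaining contribution is $\operatorname{Re}\int\Gamma(\omega)\operatorname{tr}(\bar\rho\,\tilde J^\dagger[H,\tilde J])\,d\omega$. Integration by parts gives

$$
[H,\tilde J(\omega)]=\omega\tilde J(\omega)-\frac{i}{\sqrt{2\pi\tau}}\Big[e^{-i\omega s}J(s)\Big]_{-\tau/2}^{\tau/2}. \tag{9}
$$

This contribution is therefore an integral of $\operatorname{tr}[\bar\rho J^\dagger(s')J(s)]$ over $|s|,|s'|\le\tau/2$. The measure has total variation at most $\int\Gamma(\omega)(|\omega|\tau+2)\,d\omega/2\pi\le2\tau$. For these times,

$$
\Big|\operatorname{tr}[\bar\rho J^\dagger(s')J(s)]-\int S(\Omega)e^{-i\Omega(s-s')}d\Omega\Big|\le\frac{2\tau}{t_0}.
$$

Indeed, both terms equal $t_0^{-1}\int\operatorname{tr}[\rho J^\dagger(\sigma)J(\sigma+s-s')]\,d\sigma$, taken over intervals whose symmetric difference has length at most $2\tau$.

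Substituting the second term amounts to replacing $J(s)$ by the scalar $e^{-i\Omega s}$ and integrating against $S(\Omega)$. For this scalar, the right side of Eq. (9) is $-\Omega\tilde J$. Hence

$$
g(\bar\rho)=-\int\Omega\,\Gamma_\tau(\Omega)S(\Omega)\,d\Omega+O(\tau^2/t_0),\qquad
\Gamma_\tau(\Omega)=\int\Gamma(\omega)\frac{2\sin^2[(\omega+\Omega)\tau/2]}{\pi\tau(\omega+\Omega)^2}\,d\omega .
$$

The last kernel is a probability density, so $0\le\Gamma_\tau\le1$. Splitting the integral at $|\omega|=|\Omega|/2$ also gives $\Gamma_\tau\le e^{-\Omega^2/8}+7/\Omega^2\le10/\Omega^2$. Thus $\Omega\Gamma_\tau$ is at most $4$ everywhere, and at most $\varepsilon/8$ outside $[\Omega_-,\Omega_+]$. The choice of $t_0$ makes the error term at most $\varepsilon/8$. ∎

### B. A single round of cooling

Choose a set $\mathcal S$ of jumps. Give each $a\in\mathcal S$ a qubit in $|0\rangle$, with an independent gap $\Omega_a$ uniform in $[\Omega_-,\Omega_+]$. Evolve for time $t_0$ under

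$$
H_{\mathcal S}=H+\sum_{a\in\mathcal S}\Big[\Omega_a|1\rangle\langle1|_a+\lambda\big(J_a\sigma_a^++J_a^\dagger\sigma_a^-\big)\Big],
$$

and then measure the qubits. Call the outcome $1$ a *click*, and let $p_a$ be its probability.

Let $\mathcal N$ be a number such that, for all $a\in\mathcal S$ and $0\le s\le t_0$,

$$
1+\sum_{a'\in\mathcal S\setminus\{a\}}\big(\|[J_{a'},J_a(s)]\|+\|[J_{a'}^\dagger,J_a(s)]\|\big)\le\mathcal N .
$$

For a single jump we take $\mathcal N=1$. Set

$$
\lambda^2=\frac{\varepsilon'}{t_0^3\Omega_+\mathcal N^2},\qquad
\theta=\frac{\lambda^2t_0}{\Omega_+},\qquad
\zeta=\frac{4\Omega_+}{\Omega_-^2\varepsilon't_0}=O\Big(\frac1{\varepsilon^4t_0}\Big).
$$

**Lemma 7.** *For any input $\rho$, the click probabilities and the mean change $\Delta E$ of the system energy satisfy*

$$
p_a\ge\theta\,[P_a(\rho)-\varepsilon'],\qquad
\Delta E\le-\frac{\Omega_-}2\sum_{a\in\mathcal S}(p_a-\theta\varepsilon'\zeta).
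$$

*Proof.* Purify $\rho$ and first fix the gaps. The energy $H_{\mathcal S}$ is conserved. The coupling term for $a$ has initial expectation zero, and its final expectation has modulus at most $2\lambda\sqrt{p_a}$. Hence

$$
\Delta E\le\sum_a\big(-\Omega_-p_a+2\lambda\sqrt{p_a}\big)\le\sum_a\Big(-\frac{\Omega_-}2p_a+\frac{2\lambda^2}{\Omega_-}\Big).
$$

This gives the second claim.

For the first, expand in the coupling of qubit $a$ alone. Up to a unitary and an error $(\lambda t_0)^2/2$, the clicked component is $\lambda\int_0^{t_0}e^{i\Omega_as}J_a'(s)\psi\,ds$. Here $J_a'(s)$ is evolved with all other couplings present. Duhamel's formula gives $\|J_a'(s)-J_a(s)\|\le\lambda s(\mathcal N-1)$. Therefore

$$
\lambda\sqrt{2\pi t_0S_a(\Omega_a)}\le\sqrt{p_a}+\tfrac12(\lambda t_0)^2\mathcal N .
$$

Squaring gives $p_a\ge\pi\lambda^2t_0S_a(\Omega_a)-\frac14(\lambda t_0)^4\mathcal N^2$. Average over the gaps and use $(\lambda t_0)^4\mathcal N^2=\theta\varepsilon'$. ∎

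Now consider $R$ rounds with sets of the same size, possibly chosen from earlier outcomes. Let $Z$ be the total number of clicks. The energy cannot fall by more than $B$, so Lemma 7 gives

$$
\mathbb E Z\le\frac{2B}{\Omega_-}+R|\mathcal S|\theta\varepsilon'\zeta. \tag{10}
$$

At every stage, the mean energy exceeds its initial value by at most

$$
\tfrac12\Omega_-R|\mathcal S|\theta\varepsilon'\zeta. \tag{11}
$$

Let $\rho_j$ be the conditional state before round $j$. Both algorithms stop before a uniformly random round, which produces $\rho_*=R^{-1}\sum_j\mathbb E\rho_j$. They then output $\bar\rho_*$, which has the same energy. Time averaging is also used to obtain metastable states in Ref. [15].

### C. One bath qubit at a time

Choosing the jump uniformly would only bound the average of the $P_a$, and bounding each one in this way takes $mB$ rounds. We therefore favor jumps that have produced clicks. Myers *et al.* [16] have proposed reinforcement learning for this kind of choice. We use a version of the EXP3 bandit rule [17], which gives a worst-case guarantee.

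*Proof of Theorem 2.* Start with weights $\nu_a=1$ and write $\nu=\sum_a\nu_a$. In each round, select one jump $a$ with probability

$$
\mu_a=\frac{\nu_a}{2\nu}+\frac1{2m}.
$$

If it clicks, multiply $\nu_a$ by $1+x$, where $x=1/(2m\mu_a)\le1$.

A click increases $\ln\nu$ by at most $x\nu_a/\nu\le1/m$. So $\ln\nu\le\ln m+Z/m$ at the end.

For a fixed $a$, use $\ln(1+x)\ge x\ln2$. The conditional expected increase of $\ln\nu_a$ in round $j$ is then at least $p_a(\rho_j)\ln2/(2m)$, where $p_a(\rho_j)$ is the click probability if $a$ is selected. Since $\nu_a\le\nu$, every $a$ satisfies

$$
\sum_j\mathbb E\,p_a(\rho_j)\le3\,(\mathbb EZ+m\ln m). \tag{12}
$$

Take $t_0=C\tau^2\varepsilon^{-5}\ln(3m)$, so that Lemma 6 applies and $\zeta\le\varepsilon/(2\ln3m)$. Choose

$$
R=\Big\lceil\frac{2B/\Omega_-+m\ln2m}{\theta\varepsilon'}\Big\rceil .
$$

Equations (10) and (12) and Lemma 7 give $R\theta[P_a(\rho_*)-\varepsilon']\le6R\theta\varepsilon'$. Thus $P_a(\rho_*)\le7\varepsilon'$, and Lemma 6 gives $-g_a(\bar\rho_*)<3\varepsilon/4$. The heating bound (11) is at most $\zeta(B+m\ln2m)\le\varepsilon(B+m)/2$.

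For the gate count, regard a bath qubit as an immobile neutral particle with two internal states. Then $H_{\mathcal S}$ again has the form (1), and Theorem 1 implements each round.

The number of rounds and the norms of $H$ and $\mathcal L_a^\dagger(H)$ are polynomially bounded. Inverse-polynomial errors in the simulation, the gaps, and the final time therefore fit within the remaining margins. Applying Theorem 1 with a sufficiently small exponent gives the stated cost. ∎

### D. All bath qubits at once

Theorem 1 can simulate $m=\Theta(\eta)$ bath qubits at the same asymptotic cost as one. To use this, we need them to disturb each other only weakly. A simple estimate of Lieb–Robinson type [18] suffices.

**Lemma 8.** *For the model (1) and $\mathcal S=\{1,\dots,m\}$, one can take $\mathcal N=C\sqrt{\log N}\,\exp(Ct_0\sqrt{\log N})$.*

*Proof.* Fix $J=J_a$. In this proof, time arguments denote evolution under $H$. Sum over all moves to define

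$$
Y_1(s)=\sum_o\|[J,o(s)]\|,\qquad Y_2(s)=\sum_o\|[J,F_o(s)]\|.
$$

Each jump is a bounded combination of $O(1)$ moves and the identity. Hence $Y_1(0)\le C$, and $Y_2(0)\le C\log N$ by Eqs. (2) and (3).

Let $T_o$ be the sum of the terms $T_x$ that overlap $o$. By Eq. (2), the commutator $\varphi=[J,o(s)]$ satisfies

$$
\dot\varphi=i[T_o(s),\varphi]+i\varphi\,(F_o(s)+\Delta_o)+i[[J,T_o(s)],o(s)]+i\,o(s)[J,F_o(s)].
$$

The first two terms generate left and right multiplication by unitaries, which preserves the norm. Bounding the last two terms and summing over $o$ gives

$$
Y_1(s)\le C+\int_0^s(CY_1+Y_2)\,ds'.
$$

Also, $\dot F_o=i[T,F_o]$ is a combination of the moves $o'$ with coefficients $O(|W_{oo'}|)$. Equation (3) then gives

$$
Y_2(s)\le C\log N\,\Big(1+\int_0^sY_1\,ds'\Big).
$$

Grönwall's inequality for $Y_1+Y_2/\sqrt{\log N}$ yields $Y_1(s)\le C\sqrt{\log N}\,e^{Cs\sqrt{\log N}}$. The same argument applies to negative times. Finally, $\|[J_{a'},J_a(s)]\|=\|[J_{a'}(-s),J_a]\|$, and likewise for $J_{a'}^\dagger$. The sum defining $\mathcal N$ is therefore at most $1+CY_1(-s)$. ∎

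*Proof of Theorem 3.* Take $t_0=C\tau^2\varepsilon^{-5}$, so that Lemma 6 applies and $\zeta\le\varepsilon/2$. Since $t_0$ is fixed, Lemma 8 gives $\mathcal N=\eta^{o(1)}$ and hence $1/\theta=\eta^{o(1)}$. Couple all $m$ qubits in each of

$$
R=\Big\lceil\frac{2B}{\Omega_-m\theta\varepsilon'}\Big\rceil=\eta^{o(1)}
$$

rounds. Equation (10) gives $\mathbb EZ\le2Rm\theta\varepsilon'$. By Lemma 7,

$$
\frac1m\sum_aP_a(\rho_*)\le3\varepsilon'.
$$

Lemma 6 now bounds the average negative gradient by $\varepsilon/2$. The heating bound (11) is at most $\zeta(B+m)\le\varepsilon(B+m)/2$. Theorem 1, with $n=\eta+m$, gives the gate count. Implementation errors are handled as in Theorem 2.

In the symmetric case, finish with a uniformly random translation from the group, which costs $\tilde O(\eta)$ gates. This preserves the energy and replaces each $P_a$ by its orbit average, which is $O(\varepsilon')$. Running the algorithm with $\varepsilon$ reduced by a constant factor proves the last claim. ∎

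## V. What does this imply for the scaling with the number of atoms?

Table I uses the assumptions of Ref. [2]: $\eta,m,B\sim A$ and fixed grid spacing. Our bounds hold both for its box with $N\sim A^3$ and at finite density, where $N\sim A$.

For bounded on-site terms, the Coulomb energy on the grid is at least $-O(\eta)$ by Onsager's argument [19]. Any input of energy $O(A)$ therefore has $B=O(A)$.

**Table I.** Scaling with the number of atoms, with time and precision omitted. The exponent $\gamma>0$ is arbitrary but fixed. Rows citing Ref. [2] are estimates.

| Task | Method | Gates | Qubits |
|---|---|---|---|
| Coherent evolution | Brute-force grid [2] | $A^6$ | $A^3$ |
| | First-quantized plane waves [2, 3] | $A^{11/3}$ | $A\log A$ |
| | Best previous [4, 6] | $A^{5/3+o(1)}$ | $A\operatorname{polylog}A$ |
| | **Theorem 1** | $A^{1+\gamma}$ | $A^{1+\gamma}$ |
| Local minimum | Gradient descent [2] | $A^{23/3}$ | $A\operatorname{polylog}A$ |
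| | Same estimate [2], using Ref. [4] | $A^{17/3+o(1)}$ | $A\operatorname{polylog}A$ |
| | **Theorem 2** | $A^{2+\gamma}$ | $A^{1+\gamma}$ |
| Local minimum on average, or with translation symmetry | **Theorem 3** | $A^{1+\gamma}$ | $A^{1+\gamma}$ |

The exponents in Theorems 1 and 3 leave essentially no room for improvement, since a circuit of sublinear size cannot touch most of the stored state. Three limits should nevertheless be kept in mind.

First, Theorem 1 requires a kinetic term of finite range. The exact plane-wave kinetic operator of Refs. [3, 4] has a long tail on the grid and is not covered, nor are the atomic orbitals of Ref. [6]. The earlier exponent $5/3$ arises from the potential term, and to our knowledge it was also the best bound for finite-range hopping. The round count in Theorem 2 holds for every Hamiltonian. In the accounting of Ref. [2], it alone lowers the plane-wave estimate to $A^{14/3}$, or to $A^{8/3+o(1)}$ with Ref. [4].

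Second, Theorem 3 needs fixed $\tau$ and $\varepsilon$, whereas Theorem 2 depends on them polynomially. The symmetric statement in Theorem 3 is informative at finite density. In a very dilute box, averaging over translations can make local gradients small for trivial reasons.

Third, the constants grow very rapidly as $\gamma$ decreases, and the qubit count is slightly above that of Ref. [2]. These are asymptotic results, and we claim no saving for molecules of present interest.

## VI. Conclusion

We have shown that Coulomb dynamics on a grid can be simulated with a number of gates that is almost linear in the particle number, for arbitrary states and without assuming screening. The reason is that local moves interact only as dipoles, which allows the fast electrostatic phases to be sampled sparsely and coherently.

Combined with cooling guided by the clicks of bath qubits, this replaces the estimate $A^{23/3}$ by a proven bound $A^{2+\gamma}$. For averaged or translation-invariant local minima, the bound is $A^{1+\gamma}$.

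It remains open whether almost linear cost is possible for exact plane waves, and for every bath coupling in a system without symmetry. Whether local minima of realistic molecules are classically hard to find, the broader question raised in Ref. [2], also remains open.
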